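\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\kk{\Bbbk}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{quest}[theo]{Question}
\newtheorem{rem}[theo]{Remark}

\title[Finite actions on skein spaces]{Mapping class groups of 3-manifolds act on skein spaces through finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the mapping class group of every closed oriented 3-manifold acts on its Kauffman bracket skein space through a finite group. The same holds for the generic skein spaces of $GL_N$, $SO_N$ and $Sp_{2N}$. For an arbitrary connected reductive group we show that every Dehn twist along a torus acts with finite order, dividing the exponent of the Weyl group.
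\end{abstract}

\maketitle

\section{Introduction}

\emph{Skein modules} were introduced by Przytycki \cite{Pr1} and Turaev \cite{Tu} in order to carry the polynomial invariants of links from $S^3$ to other 3-manifolds. The best known one is built on the \emph{Kauffman bracket}. Over the field $\Q(A)$ it is a vector space $K(M)$, the \emph{skein space} of the oriented 3-manifold $M$. More generally every connected reductive group $G$ gives a skein space $K_G(M)$, and the Kauffman bracket corresponds to $G=SL_2$. Gunningham, Jordan and Safronov \cite{GJS} proved Witten's conjecture that these spaces are finite dimensional when $M$ is closed and the quantum parameter is generic.

The \emph{mapping class group} $\Mod(M)$, the group of orientation preserving diffeomorphisms of $M$ up to isotopy, acts on skeins. So skein theory produces finite dimensional representations of this group. The group is often large: for $M=\Sigma_g\times S^1$ it contains the mapping class group of the surface $\Sigma_g$, and the representations that skein theory gives for surfaces at roots of unity usually have infinite image \cite{Fu}. This leads to the following question.

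\begin{quest}\label{quest:main}
Can the mapping class group of a closed oriented 3-manifold act on its skein space with infinite image?
\end{quest}

As far as we know, the action has been described only for particular manifolds. Carrega \cite{Ca} found nine generators of $K(T^3)$ and showed that the skein of a straight curve depends only on its $\Z_2$-homology class, so $SL_3(\Z)$ acts through a finite group. Gilmer \cite{Gi} proved that these generators are independent. Detcherry and Wolff \cite{DW} found a similar behaviour for non-separating curves in $\Sigma_g\times S^1$. We answer the question for all closed oriented 3-manifolds. The quantum parameter is always generic.

\begin{theo}\label{theorem:main}
Let $M$ be a closed connected oriented 3-manifold. The action of $\Mod(M)$ on $K(M)$ has finite image. The same holds for its action on $K_G(M)$ if $G$ is $GL_N$, $SO_N$ or $Sp_{2N}$.
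\end{theo}

The proof has an algebraic part and a topological part. The algebraic part works for every group.

\begin{theo}\label{theorem:twist}
Let $G$ be a connected reductive group, let $e$ be the exponent of its Weyl group, and let $\tau$ be a Dehn twist along a torus $T$ in an oriented 3-manifold $M$. Then $\tau^e$ acts as the identity on $K_G(M)$. Moreover, on $K_G(M)$ we have:
\begin{enumerate}
\item $\tau=1$ if $G=GL_N$;
\item $\tau^2=1$ if $G=SO_N$ or $G=Sp_{2N}$;
\item $\tau^N=1$ if $G=SL_N$, and $\tau=1$ if in addition $T$ separates $M$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theorem:squares}
Let $M$ be a closed connected oriented irreducible 3-manifold. The squares of the Dehn twists along tori generate a subgroup of finite index in $\Mod(M)$.
\end{theo}

The closest earlier result to Theorem~\ref{theorem:twist} is due to Gunningham, Jordan and Vazirani \cite{GJV}. Using double affine Hecke algebras they proved that $K_{GL_N}(M)$ is spanned by skeins that miss $T$, and that $K_{SL_N}(M)$ is spanned by skeins that cross $T$ at most $N-1$ times. This already gives the two assertions $\tau=1$ above, and it reduces the case of $SL_2$ to a computation with one strand. Their method is specific to type $A$, while our proof is independent of it and is the same in all types. Theorem~\ref{theorem:squares} strengthens the theorem of Johannson \cite{Jo} that the twists themselves generate a subgroup of finite index. It is a 3-dimensional analogue of a theorem of Humphries \cite{Hu} on orientable surfaces. To prove it we extend the finiteness in Humphries' theorem to all surfaces of finite type, including the non-orientable ones.

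The basic tool is to slide a curve around a circle factor so that it comes back on the other side of a skein. Carrega \cite{Ca} used this move in $T^3$ to make products of curves commute. We apply it inside the torus $T$, to a curve that runs beside the strands crossing $T$. We also use a form of the idea that, after completion, a Dehn twist is conjugation by a function of its core curve; see Tsuji \cite{Ts} for surfaces.

\section{The result}

\subsection{Definition of skein space}

Let $\kk$ be an algebraic closure of $\Q(q)$, with a compatible choice of powers $q^r$, $r\in\Q$. Let $G$ be a connected reductive complex group with weight lattice $\Lambda$ and Weyl group $W$, and let $\rho$ be the half sum of the positive roots. Fix a $W$-invariant positive definite rational form $(\,,)$ on $\Lambda_\Q=\Lambda\otimes\Q$ for which short roots have square length $2$. For $GL_N$, $SO_N$ and $Sp_{2N}$ we have $\Lambda=\Z^r$, and we take a multiple of the standard form.

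Let $H=\Hom(\Lambda,\kk^\times)$ be the maximal torus over $\kk$. For $\nu\in\Lambda_\Q$ we denote by $q^{2\nu}\in H$ the point $\mu\mapsto q^{2(\nu,\mu)}$. Note that $q^{2\nu}=1$ only if $\nu=0$.

Let $\Rep_q(G)$ be the semisimple ribbon category of finite dimensional representations of the quantum group with weights in $\Lambda$. We write $V_\lambda$ for the simple object with highest weight $\lambda$. The characters $\chi_U$ of the objects $U$ span the algebra $Z=\kk[H]^W$ of invariant regular functions on $H$.

\begin{defn}
The \emph{skein space} $K_G(M)$ of an oriented 3-manifold $M$ is the $\kk$-vector space spanned by the isotopy classes of $\Rep_q(G)$-colored ribbon graphs in $M$, modulo the linear relations given in embedded balls by the Reshetikhin--Turaev functor (see \cite{GJS}).
\end{defn}

For $SL_2=Sp_2$ we also allow the ribbon structure obtained by multiplying the twist by the sign $\varepsilon(\lambda)$, which is $-1$ exactly when $\lambda$ is not in the root lattice. With this choice and $A=q^{1/2}$ there is a natural isomorphism $K_{SL_2}(M)\cong K(M)\otimes\kk$ \cite{Ti}. In all other cases we put $\varepsilon=1$. We regard $\varepsilon$ as a $W$-invariant point of $H$ and set $x_\lambda=\varepsilon q^{2(\lambda+\rho)}$. We use the following standard facts (see \cite{BK}):
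\begin{itemize}
\item[(a)] the twist acts on $V_\lambda$ by the scalar $\theta_\lambda=\varepsilon(\lambda)q^{(\lambda,\lambda+2\rho)}$;
\item[(b)] a $0$-framed meridian colored by $U$, with the appropriate orientation, acts on a strand colored by $V_\lambda$ as the scalar $\chi_U(x_\lambda)$;
\item[(c)] every simple summand of $V_\lambda\otimes V$ is $V_{\lambda+\nu}$ for some weight $\nu$ of $V$.
\end{itemize}

\subsection{The skein algebra of the annulus}

\begin{defn}
Let $\mathbb{A}$ be a round annulus in the plane, $p$ a framed point in its interior, and $V$ an object of $\Rep_q(G)$. We denote by $E(V)$ the space of colored ribbon graphs in $\mathbb{A}\times[0,1]$ with one input colored by $V$ at $(p,0)$ and one output colored by $V$ at $(p,1)$, modulo the skein relations. It is an algebra under stacking. We need the following elements:
\begin{itemize}
\item $c^-(U)$ and $c^+(U)$ consist of the vertical strand and of a concentric circle colored by $U$, with the blackboard framing, that passes respectively on the inner and on the outer side of $p$;
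\item $\zeta$ is the strand traced by $p$ under a full rigid rotation of $\mathbb{A}$.
\end{itemize}
Both circles are oriented as in (b), and the rotation has the direction of the positive twist.
\end{defn}

Let $\widetilde G$ be a finite cover of $G$ that is the product of a torus and a simply connected semisimple group, so that $\Rep_q(G)\subset\Rep_q(\widetilde G)$. For a dominant weight $\lambda$ of $\widetilde G$, we fill the hole of $\mathbb{A}\times[0,1]$ with a vertical strand colored by $V_\lambda$. This gives a homomorphism
$$
\Phi_\lambda:E(V)\longrightarrow \End(V_\lambda\otimes V).
$$

We will use the \emph{factorizability} of the quantum group in the following form. Choose a weight basis of each $V_\mu^*$, and let $M^\mu_{ij}(\lambda)\in\End_\kk(V_\lambda)$ be the entries, in this basis, of the double braiding of $V_\lambda\otimes V_\mu^*$. Then the families $(M^\mu_{ij}(\lambda))_\lambda$, indexed by $(\mu,i,j)$, are linearly independent. For the semisimple factor of $\widetilde G$ this holds because $R_{21}R$ defines an injection of the quantized function algebra into the quantized enveloping algebra, and the latter acts faithfully on $\bigoplus_\lambda V_\lambda$ \cite{JL, BS, VY}. For the torus factor it is the independence of the characters $\lambda\mapsto q^{2(\lambda,\mu)}$.

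\begin{lem}\label{lem:annulus}
The intersection of the kernels of the maps $\Phi_\lambda$ is zero. On a summand $V_{\lambda+\nu}$ of $V_\lambda\otimes V$ the elements $c^-(U)$, $c^+(U)$ and $\zeta$ act respectively by the scalars
$$
\chi_U(x_\lambda),\qquad \chi_U(x_\lambda q^{2\nu}),\qquad q^{(\nu,\nu)}x_\lambda(\nu).
$$
\end{lem}

\begin{proof}
Cut $\mathbb{A}\times[0,1]$ along a radial rectangle that misses $p$. Fuse the strands that cross it and decompose the resulting color into simple objects. This writes any element of $E(V)$ as a finite sum, over distinct $\mu$, of coupons $f^\mu\in\End(V_\mu\otimes V)$ whose $V_\mu$-strand is closed up around the hole. Its image under $\Phi_\lambda$ is
$$
\sum_{\mu,i,j} M^\mu_{ij}(\lambda)\otimes f^\mu_{ij}.
$$
Here the $f^\mu_{ij}\in\End_\kk(V)$ are the entries of $f^\mu$, up to non-zero factors that come from the pivotal structure and do not depend on $\lambda$. If this sum vanishes for all $\lambda$, then every $f^\mu$ is zero by factorizability.

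The circle of $c^-(U)$ is a meridian of $V_\lambda$, and the circle of $c^+(U)$ is a meridian of $V_\lambda\otimes V$. So the first two scalars are given by (b). A full rotation of the disc containing both strands is the twist of $V_\lambda\otimes V$, and it differs from $\Phi_\lambda(\zeta)$ by the twist of the central strand. Hence $\zeta$ acts by $\theta_{\lambda+\nu}/\theta_\lambda$, which is the third scalar by (a).
\end{proof}

\subsection{The sliding ideal}

The scalars of Lemma~\ref{lem:annulus} are the values at $(\nu,x_\lambda)$ of the following functions on $\Lambda\times H$, where $f\in Z$:
$$
f^-(\nu,x)=f(x),\qquad f^+(\nu,x)=f(xq^{2\nu}),\qquad z(\nu,x)=q^{(\nu,\nu)}x(\nu).
$$

\begin{defn}
A pair $(\nu,x)\in\Lambda\times H$ is \emph{balanced} if $xq^{2\nu}\in Wx$. Equivalently, $f^+(\nu,x)=f^-(\nu,x)$ for every $f\in Z$.
\end{defn}

\begin{lem}\label{lem:values}
If $(\nu,x)$ is balanced, then $z(\nu,x)^e=1$. Moreover:
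\begin{enumerate}
\item $z(\nu,x)=1$ if $G=GL_N$;
\item $z(\nu,x)^2=1$ if $G=SO_N$ or $G=Sp_{2N}$;
\item $z(\nu,x)^N=1$ if $G=SL_N$, and $z(\nu,x)=1$ if in addition $\nu$ is in the root lattice.
\end{enumerate}
\end{lem}

\begin{proof}
From the definition we get
$$
z(\nu+\nu',x)=z(\nu,x)\,z(\nu',xq^{2\nu}),\qquad z(w\nu,wx)=z(\nu,x).
$$
Let $xq^{2\nu}=wx$ and put $\nu_j=\nu+w\nu+\dots+w^{j-1}\nu$. By induction on $j$,
\begin{equation}\label{eq:cocycle}
xq^{2\nu_j}=w^jx,\qquad z(\nu_j,x)=z(\nu,x)^j .
\end{equation}
For $j=e$ the first equality gives $\nu_e=0$, and then the second gives $z(\nu,x)^e=1$.

In cases (1) and (2) let the form be $c$ times the standard one, and put $h=q^c$. In coordinates,
$$
(xq^{2\nu})_i=x_ih^{2\nu_i},\qquad z(\nu,x)=\prod_i h^{\nu_i^2}x_i^{\nu_i}.
$$

(1) Choose a point $t_0$ in each coset of $h^{2\Z}$ in $\kk^\times$, and put $\gamma(t_0h^{2m})=h^{m^2}t_0^m$. Then $\gamma(th^{2m})=h^{m^2}t^m\gamma(t)$ for all $t$ and $m$. Hence
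$$
z(\nu,x)=\prod_i\gamma(x_ih^{2\nu_i})\Big/\prod_i\gamma(x_i).
$$
This is $1$ because $W$ permutes the coordinates.

(2) Now choose a point $t_0$ in each orbit of the group of maps $t\mapsto t^{\pm1}h^{2m}$, and put $\gamma((t_0h^{2m})^{\pm1})=h^{2m^2}t_0^{2m}$. This is well defined: if $t_0h^{2m}=(t_0h^{2l})^{-1}$, then both values are $h^{-2ml}$. We have $\gamma(t^{-1})=\gamma(t)$ and $\gamma(th^{2m})=h^{2m^2}t^{2m}\gamma(t)$. The quotient displayed in (1) is now $z(\nu,x)^2$. It is $1$ because $W$ acts by permuting and inverting coordinates.

(3) The root lattice of $SL_N$ consists of the $\nu\in\Z^N$ with sum zero, and for these the computation in (1) applies unchanged. For any $\nu$ the weight $\nu_N$ is in the root lattice, and $(\nu_N,x)$ is balanced. So $z(\nu,x)^N=1$ by \eqref{eq:cocycle}.
\end{proof}

By the Nullstellensatz, Lemma~\ref{lem:values} only shows that $z^e-1$ is nilpotent modulo the differences $f^+-f^-$. The next lemma removes the nilpotent part.

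\begin{lem}\label{lem:ideal}
Let $P\subset\Lambda$ be a finite set. Let $R$ be the algebra of functions on $P\times H$ generated by $z$ and all the $f^\pm$, and let $I\subset R$ be the ideal generated by the differences $f^+-f^-$. Let $n\geq1$. If $z^n=1$ at every balanced pair in $P\times H$, then $z^n-1\in I$.
\end{lem}

\begin{proof}
The algebra $B$ of all regular functions on $P\times H$ is a finite module over $\{f^-\mid f\in Z\}$. Hence $R$ is Noetherian and $B$ is finite over $R$. It suffices to show that $z^n-1\in I\widehat R$, where $\widehat R$ is the completion at an arbitrary maximal ideal $\mathfrak m\supset I$.

Let $Y$ be the finite non-empty set of points of $P\times H$ over $\mathfrak m$, and let $\widehat O_x$ be the completed local ring of $H$ at $x$. By exactness of completion,
\begin{equation}\label{eq:branches}
\widehat R\subset B\otimes_R\widehat R=\prod_{(\nu,x)\in Y}\widehat O_x .
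\end{equation}
All the pairs $(\nu,x)\in Y$ are balanced, and all the points $x$ and $xq^{2\nu}$ lie in a single $W$-orbit $\Omega$. The function $z$ has a constant value $z_0$ on $Y$, and $z_0^n=1$. The completion of $Z$ at $\Omega$ is
$$
\widehat Z=\Big(\prod_{x\in\Omega}\widehat O_x\Big)^W .
$$
The maps $f\mapsto f^\pm$ extend by continuity to homomorphisms $\widehat Z\to\widehat R$. They agree modulo $I\widehat R$, because this ideal is closed. We construct a unit $\Gamma\in\widehat Z$ with $\Gamma^+/\Gamma^-=z/z_0$.

Since $\Q$ is divisible and $q$ has infinite order, there is a group homomorphism $v:\kk^\times\to\Q$ with $v(q)=1/2$. Define $\xi:H\to\Lambda_\Q$ by $(\xi(x),\mu)=v(x(\mu))$ for $\mu\in\Lambda$. Then
$$
\xi(wx)=w\xi(x),\qquad \xi(xq^{2\nu})=\xi(x)+\nu .
$$
For $\eta\in\Lambda$ let $[\eta]_x\in\widehat O_x$ be the function $x'\mapsto x'(\eta)/x(\eta)$. The units of $\widehat O_x$ with value $1$ at $x$ form a uniquely divisible group. So $\eta\mapsto[\eta]_x$ extends uniquely to a homomorphism on $\Lambda_\Q$. By uniqueness, $[w\eta]_{wx}$ pulls back to $[\eta]_x$ under $w$, and $[\eta]_{xq^{2\nu}}$ pulls back to $[\eta]_x$ under the translation by $q^{2\nu}$. Therefore
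$$
\Gamma=\big([\xi(x)]_x\big)_{x\in\Omega}
$$
is a unit of $\widehat Z$. In the factor $(\nu,x)$ of \eqref{eq:branches} we have
$$
\Gamma^+/\Gamma^-=[\xi(x)+\nu]_x\big/[\xi(x)]_x=[\nu]_x=z/z_0 .
$$
Hence $z=z_0\Gamma^+/\Gamma^-$ in $\widehat R$. Modulo $I\widehat R$ we get $z=z_0$, and so $z^n=1$.
\end{proof}

\subsection{Dehn twists along tori}

\begin{defn}
Let $T\times[0,1]$ be a collar of a torus $T=\mathbb{R}^2/\Z^2$ in the interior of $M$, and let $a\in\Z^2=H_1(T;\Z)$. The \emph{Dehn twist along $T$ in the direction $a$} is the mapping class $\tau_a$ given by $(y,t)\mapsto(y+ta,t)$ on the collar and by the identity elsewhere.
\end{defn}

We have $\tau_{a+b}=\tau_a\tau_b$, and twists along disjoint tori commute.

\begin{proof}[Proof of Theorem~\ref{theorem:twist}]
We may assume that $\tau=\tau_a$ with $a$ primitive. Let $n$ be the exponent claimed in the statement. The skein space is spanned by ribbon graphs $L$ with simple colors and non-zero coupons. We make $L$ transverse to $T$ and fuse the crossing strands. Then $L$ meets the collar in one vertical strand $p\times[0,1]$, colored by some object $V$. Let $P$ be the set of weights of $V$.

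If $G=SL_N$, the graph $L$ defines a 1-cycle with coefficients in $\Lambda$ modulo the root lattice. If $T$ separates, this cycle has zero intersection with $T$, so $P$ lies in the root lattice. Thus in every case Lemmas~\ref{lem:values} and~\ref{lem:ideal} give an identity
$$
z^n-1=\sum_i r_i\,(\chi_{U_i}^+-\chi_{U_i}^-)
$$
on $P\times H$, where the $r_i$ are polynomials in $z$ and in functions $\chi_U^\pm$. Replace $z$ by $\zeta$ and $\chi_U^\pm$ by $c^\pm(U)$. By (c) and Lemma~\ref{lem:annulus} the two sides have the same image under every $\Phi_\lambda$. Hence in $E(V)$ we have
\begin{equation}\label{eq:slide}
\zeta^n-1=\sum_i \tilde r_i\,\big(c^+(U_i)-c^-(U_i)\big),\qquad \tilde r_i\in E(V).
\end{equation}

Identify $\mathbb{A}$ with an annulus in $T$ that contains $p$ and is parallel to $a$. Replacing the vertical strand of $L$ by an element of $E(V)$ defines a linear map $E(V)\to K_G(M)$. It sends $1$ to $L$ and $\zeta^n$ to $\tau^{\pm n}(L)$, with a sign that does not depend on $L$. The circles of $c^+(U_i)$ and $c^-(U_i)$ bound an annulus in $T$ that misses $p$, so we can slide one onto the other around the torus. Therefore the right side of \eqref{eq:slide} is sent to zero, and $\tau^n(L)=L$.
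\end{proof}

\subsection{Squares of simple loops}

We now turn to the topological part.

\begin{defn}
Let $S$ be a compact connected surface. We denote by $\Pi(S)$ the quotient of $\pi_1(S)$ by the squares of all the loops that are freely homotopic to two-sided simple closed curves. We denote by $\Pi^2(S)$ the subgroup generated by all the squares in $\Pi(S)$.
\end{defn}

If $S$ is non-orientable of genus $g$ with $n$ boundary components, then $S$ minus a disc is a disc with $g$ twisted and $n$ untwisted bands, attached one after the other. Their cores give the \emph{standard generators} $y_1,\dots,y_g,u_1,\dots,u_n$ of $\pi_1(S)$, with the relation $y_1^2\cdots y_g^2u_1\cdots u_n=1$. We put $s_k=y_k^2$.

\begin{lem}\label{lem:loops}
The group $\Pi(S)$ is finite. If $S$ is closed and non-orientable of genus at least $2$, then the following hold in $\Pi(S)$:
\begin{enumerate}
\item $s_k'=y_is_ky_i^{-1}$ does not depend on $i\neq k$;
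\item conjugation by $y_k$ fixes $s_k$ and $s_k'$, and conjugation by $y_i$, $i\neq k$, exchanges them;
\item the elements $s_k$ and $s_k'$ generate $\Pi^2(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $S$ is orientable, then $S$ minus a disc is a disc with untwisted bands. Their cores are simple, and for two cores $\alpha,\beta$ one of $\alpha\beta^{\pm1}$ is simple. So $\Pi(S)$ is generated by finitely many commuting elements with square $1$.

Let $S$ be non-orientable. Run along the boundary of the disc. At each band we may skip it, follow its core, or, if it is twisted, follow its boundary. This shows that
$$
y_1^{e_1}\cdots y_g^{e_g}u_1^{f_1}\cdots u_n^{f_n},\qquad e_i\in\{0,1,2\},\quad f_j\in\{0,1\},
$$
is represented by a simple curve. The curve is two-sided if $\sum e_i$ is even. Also $(y_gu_j)^2$ is simple and two-sided, being the boundary of a M\"obius band around $y_gu_j$. So is its band sum $(y_gu_j)^2u_l$ with $u_l$, for $l>j$. All these two-sided elements have square $1$ in $\Pi(S)$, and two elements with square $1$ commute if their product has square $1$. We obtain:
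\begin{itemize}
\item the $s_k$ and the $u_l$ have square $1$ and commute with each other;
\item $(y_iy_j)^2=1$, and $y_iy_j$ commutes with every $u_l$, for $i<j$;
\item $s_k$ commutes with $y_iy_j$ or with $y_jy_i$, if $i,j,k$ are distinct.
\end{itemize}
Consequently $u_l'=y_iu_ly_i^{-1}=y_i^{-1}u_ly_i$ does not depend on $i$, and $s_k'=y_is_ky_i^{-1}=y_i^{-1}s_ky_i$ does not depend on $i\neq k$. (If $g=1$ we put $s_1'=s_1$.) Conjugation by $y_i$ exchanges $u_l$ with $u_l'$, and $s_k$ with $s_k'$ if $i\neq k$. Conjugation by $y_k$ fixes $s_k'$, because $y_ky_i=y_i^{-1}y_k^{-1}$.

We conjugate the relation $[u_l,s_k]=1$ first by $y_k$ and then by $y_i$, $i\neq k$, and get $[u_l',s_k]=[u_l,s_k']=1$. The element $(y_gu_j)^2=u_j's_gu_j$ has square $1$ and commutes with $u_l$ for $l>j$. Hence $[u_j',u_l]=1$ for $l\geq j$. Conjugating by $y_g$ gives the same for $l<j$.

So the finite set of all the $s_k,s_k',u_l,u_l'$ is invariant under conjugation. It is centralized by the $s_k$ and the $u_l$, hence also by their conjugates. Therefore it generates a finite abelian normal subgroup. The quotient is generated by the $y_i$, which commute and have square $1$ there. All the assertions follow.
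\end{proof}

\subsection{Squares of Dehn twists on surfaces}

\begin{defn}
Let $F$ be a closed connected surface, orientable or not, with $n$ marked points. Let $\Mod(F,n)$ be the group of isotopy classes of all the diffeomorphisms that fix each marked point. We denote by $Q(F,n)$ its quotient by the squares of the Dehn twists $t_c$ along all two-sided simple closed curves $c$. We omit $n$ when it is $0$.
\end{defn}

In $Q(F,n)$ the direction of a twist does not matter. Twists along the boundary of a disc or of a M\"obius band without marked points are trivial. We need two consequences of the lantern and chain relations \cite{FM}, for subsurfaces without marked points.

\begin{itemize}
\item[(R1)] \emph{Twists along curves in a four-holed sphere commute in $Q(F,n)$.} They lie in the group generated by the boundary twists, which are central in it, and two twists $t_c,t_{c'}$. The lantern relation gives $(t_ct_{c'})^2=1$.
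\item[(R2)] \emph{If $c\cup c'$ bounds a two-holed torus, then $t_c=t_{c'}$ in $Q(F,n)$.} Indeed $t_ct_{c'}=(t_1t_2t_3)^4$ for a chain of three twists. These satisfy the relations of the symmetric group $S_4$, in which their product has order $4$. Capping $c'$ with a disc or a M\"obius band, we get $t_c=1$ if $c$ bounds a one-holed torus or a one-holed non-orientable surface of genus $3$.
\end{itemize}

\begin{lem}\label{lem:nonorientable}
If $F$ is non-orientable of genus $g\geq4$, then $Q(F)$ is finite.
\end{lem}

\begin{proof}
Draw $F$ as a sphere with a row of $g$ crosscaps, whose cores are the one-sided curves $m_1,\dots,m_g$. Let $a_i$ be the standard curve through the crosscaps $i$ and $i+1$, and let $b$ be the standard curve through the first four crosscaps. It is disjoint from $a_1,a_2,a_3$. The group $\Mod(F)$ is generated by the $t_{a_i}$, by $t_b$, and by a crosscap slide supported near $m_1\cup a_1$ \cite[Theorem~3.1]{Sz2}.

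Let $F_i$ be the surface obtained by replacing the $i$-th crosscap with a disc, based at the center of this disc. Its standard generators are the $y_k$, $k\neq i$. Pushing the crosscap along loops gives a homomorphism $\pi_1(F_i)\to\Mod(F)$ with the following properties \cite{Sz1, Sz2}. It is equivariant for the mapping classes that preserve $m_i$. A two-sided simple loop goes to a product of two commuting twists. A one-sided simple loop goes to a crosscap slide, whose square is the twist along the boundary of the one-holed Klein bottle that supports it.

Thus we get homomorphisms $\psi_i:\Pi(F_i)\to Q(F)$. Put $L_i=\psi_i(\Pi^2(F_i))$. This group is finite by Lemma~\ref{lem:loops}, and it is normalized by the stabilizer of $m_i$. It contains $t_{\partial B}$ for every one-holed Klein bottle $B\supset m_i$.

\emph{Step 1: $L_j\subset L_i$ for all $i\neq j$.} The group $L_j$ is generated by $\psi_j(s_k)$ and $\psi_j(s_k')$, $k\neq j$. Since $g\geq4$ we can choose $l\notin\{i,j,k\}$. Join $m_j$ to $m_k$ by an embedded arc $\alpha$ whose interior either misses all the crosscaps, or crosses $m_l$ once and misses the others. A regular neighborhood $B$ of $m_j\cup\alpha\cup m_k$ is a one-holed Klein bottle. By Lemma~\ref{lem:loops}(2), $t_{\partial B}$ is $\psi_j(s_k)$ for the first kind of arc and $\psi_j(s_k')$ for the second. So we must show that $t_{\partial B}\in L_i$.

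This is clear if $k=i$. Otherwise $m_i$ misses $B$, and we join it to $B$ by an arc. A regular neighborhood of the union is a one-holed non-orientable surface of genus $3$, whose boundary twist is trivial by (R2). Removing M\"obius bands around $m_i$, $m_j$ and $m_k$ leaves a four-holed sphere. The lantern relation there reads
$$
t_{\partial B}\,t_{\partial B'}\,t_{\partial B''}=1,
$$
where $B'$ and $B''$ are one-holed Klein bottles containing $m_i$. Hence $t_{\partial B}\in L_i$. So all the $L_i$ are equal to one finite group $L$.

\emph{Step 2: $L$ is normal.} Each of the generators of $\Mod(F)$ above preserves some $m_i$, except for $t_b$ when $g=4$. In that case we show that $t_b$ centralizes $L$. Let $C\subset\Pi^2(F_1)$ be the subgroup of the elements whose image under $\psi_1$ commutes with $t_b$.

We have $\psi_1(s_2)=t_\delta$, where $\delta$ is the boundary of a regular neighborhood of $m_1\cup a_1$. The curves $a_1$ and $b$ are disjoint and each meets $m_1$ once. Hence a regular neighborhood of $m_1\cup a_1\cup b$, cut along $a_1$, is a four-holed sphere containing $\delta$ and $b$. By (R1) we get $s_2\in C$.

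For $i=2,3$ the twist $t_{a_i}$ preserves $m_1$ and commutes with $t_b$, so it preserves $C$. With a suitable direction it acts on $\pi_1(F_1)$ by
$$
y_i\mapsto y_i(y_iy_{i+1}),\qquad y_{i+1}\mapsto (y_iy_{i+1})^{-1}y_{i+1}.
$$
Since $(y_iy_{i+1})^2=1$ in $\Pi(F_1)$, it acts there as an involution with $y_i\mapsto y_iy_{i+1}^{-1}y_i^{-1}$ and $y_{i+1}\mapsto y_{i+1}^{-1}y_i^{-1}y_{i+1}$. So it exchanges $s_i$ with $s_{i+1}'$, and $s_{i+1}$ with $s_i'$. From $s_2\in C$ we get $s_3'\in C$ and then $s_4\in C$. The relation $s_2s_3s_4=1$ gives $s_3\in C$, and then $s_2',s_4'\in C$. By Lemma~\ref{lem:loops}(3), $C=\Pi^2(F_1)$.

\emph{Step 3: $Q(F)/L$ is finite.} Hirose and Kobayashi \cite[Theorem~1.1]{HK} proved that the kernel of the action of $\Mod(F)$ on $H_1(F;\Z)$ is generated by elements of the following kinds:
\begin{itemize}
\item twists along boundaries of one-holed Klein bottles with non-orientable complement;
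\item twists along boundaries of one-holed tori;
\item products $t_ct_{c'}^{-1}$, where $c\cup c'$ bounds a two-holed torus.
\end{itemize}
Those of the first kind are conjugate to $\psi_1(s_2)\in L$ in $Q(F)$. The others are trivial by (R2). Hence $Q(F)/L$ is a quotient of the image $\Delta$ of $\Mod(F)$ in the automorphism group of $H_1(F;\Z)=\Z^{g-1}\oplus\Z_2$.

The group $\Delta$ consists of all the automorphisms that preserve the mod $2$ intersection form \cite{GP}. So it maps with finite kernel onto a subgroup of finite index in $GL_{g-1}(\Z)$. As $g-1\geq3$, every infinite normal subgroup of $\Delta$ has finite index, by the normal subgroup theorem of Margulis \cite{Ma}. The kernel of $\Delta\to Q(F)/L$ is infinite, since it contains the image of $t_{a_1}^2$, which has infinite order. Therefore $Q(F)/L$ is finite, and so is $Q(F)$.
\end{proof}

\begin{prop}\label{prop:surfaces}
The group $Q(F,n)$ is finite for every closed connected surface $F$ and every $n\geq0$.
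\end{prop}

\begin{proof}
Let $n=0$. The sphere, the projective plane and the Klein bottle have finite mapping class groups. For the torus and the non-orientable surface of genus $3$ the group is $GL_2(\Z)$, and an elementary matrix is a Dehn twist (see \cite[Section~4]{Sz2} for the latter). The normal closure of its square has finite index. For orientable surfaces of genus at least $2$, Humphries \cite{Hu} proved that the squares of the non-separating twists generate the kernel of the action of the orientation preserving classes on $H_1(F;\Z_2)$. The remaining surfaces are covered by Lemma~\ref{lem:nonorientable}.

Let $S$ be $F$ minus discs around $n$ marked points. We have the Birman exact sequence \cite{FM, Ko}
$$
\pi_1(S)\longrightarrow\Mod(F,n+1)\longrightarrow\Mod(F,n)\longrightarrow1 .
$$
Every twist in $\Mod(F,n)$ lifts to a twist, and pushing the new point along a two-sided simple loop is a product of two commuting twists. So we get an exact sequence $\Pi(S)\to Q(F,n+1)\to Q(F,n)\to1$. We conclude by induction and Lemma~\ref{lem:loops}.
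\end{proof}

\subsection{Squares of twists along tori}

Let $M$ be closed, connected, oriented and irreducible, and let $\mathcal D\subset\Mod(M)$ be the subgroup generated by the twists along incompressible tori. We use the following known result.

\begin{theo}\label{theorem:Johannson}
The subgroup $\mathcal D$ has finite index in $\Mod(M)$.
\end{theo}

\begin{proof}
For Haken manifolds this is \cite[Corollary~27.6]{Jo}. For non-Haken manifolds $\Mod(M)$ is finite, as a consequence of geometrization; see \cite{HM}.
\end{proof}

\begin{lem}\label{lem:Seifert}
Let $X\subset M$ be a compact connected Seifert fibered submanifold of codimension $0$. Let $\mathcal D_X\subset\Mod(M)$ be generated by the twists along vertical tori in $X$. Then $\mathcal D_X$ has finite image in the quotient of $\Mod(M)$ by the squares of all twists along tori.
\end{lem}

\begin{proof}
Remove fibered neighborhoods of the singular fibers and of one regular fiber. We get a circle bundle $X^\circ\to S$ over a surface with $n\geq1$ boundary components. Every vertical torus can be isotoped into $X^\circ$. Since $X^\circ$ is orientable, the preimage of every two-sided simple closed curve in $S$ is a torus.

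Let $\mathcal G$ be the group of fiber preserving diffeomorphisms of $X^\circ$ that are the identity near the boundary, up to isotopies of the same kind. Its image in $\Mod(M)$ contains $\mathcal D_X$. So it suffices to show that the normal subgroup $\mathcal G_2\subset\mathcal G$ generated by the squares of the twists along vertical tori has finite index.

Cap the boundary of $S$ with marked discs to get a closed surface $F$. Let $\mathcal V\subset\mathcal N$ be the kernels of the maps from $\mathcal G$ to $\Mod(S,\partial S)$ and to $\Mod(F,n)$. The twist along a curve $c$ lifts to a twist along the torus over $c$. Hence $\mathcal G/\mathcal N\mathcal G_2$ embeds in $Q(F,n)$, which is finite by Proposition~\ref{prop:surfaces}.

The kernel of $\Mod(S,\partial S)\to\Mod(F,n)$ is generated by the boundary twists. So $\mathcal N$ is generated by $\mathcal V$ and $n$ commuting twists along vertical tori, and $\mathcal N\mathcal G_2/\mathcal V\mathcal G_2$ is finite.

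The elements of $\mathcal V$ are represented by fiberwise rotations. Their homotopy classes form the group $H^1(S,\partial S;\Z^{w})\cong H_1(S;\Z)$, where $\Z^w$ is the orientation system of $S$, which is also that of the fibers. The class of a two-sided simple closed curve corresponds to the twist along the torus over it, in the direction of the fiber. These classes span a subgroup of finite index in $H_1(S;\Z)$. Hence $\mathcal V\mathcal G_2/\mathcal G_2$ is finite too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:squares}]
Let $\mathcal T$ be the normal subgroup generated by the squares of the twists along tori. Suppose first that $M$ is not flat. Take the torus decomposition of $M$, and fix a fibration on each Seifert piece. Every incompressible torus is isotopic to a torus of the decomposition, or to a vertical or horizontal torus in a Seifert piece \cite{Jo, Ha}. A horizontal torus exists only if the piece is closed and flat, which we have excluded.

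So $\mathcal D$ is generated by the groups $\mathcal D_X$ of the Seifert pieces and by the finitely many commuting twists that generate all twists along the tori of the decomposition. These subgroups commute with each other. Each has finite image in $\Mod(M)/\mathcal T$, by Lemma~\ref{lem:Seifert} in the case of $\mathcal D_X$. Hence $\mathcal D$ has finite image, and we conclude by Theorem~\ref{theorem:Johannson}.

Now let $M$ be one of the six orientable flat manifolds. They are Haken, so $\Mod(M)$ embeds in ${\rm Out}(\pi_1M)$ \cite{Wa}. This group is finite except for $T^3$ and the torus bundle with monodromy $-1$ \cite[Section~8.2]{Hi}.

For $T^3$ we have $\Mod(T^3)=SL_3(\Z)$, and the elementary matrices are twists along tori. By Mennicke \cite{Me}, the normal closure of their $n$-th powers is the kernel of $SL_3(\Z)\to SL_3(\Z_n)$. We apply this with $n=2$.

In the last case $\pi_1M=\Z^2\rtimes_{-1}\Z$, and $\Z^2$ is a characteristic subgroup. The induced map $\Mod(M)\to PGL_2(\Z)$ has finite kernel: up to inner automorphisms, an element of the kernel fixes $\Z^2$ and sends the generator $t$ of $\Z$ to $vt^{\pm1}$, where only the class of $v$ in $\Z^2/2\Z^2$ matters. Take a straight curve $c$ in the fiber that is disjoint from $-c$. The union $c\cup(-c)$ sweeps out a torus in $M$. The twist along this torus in the direction $c$ acts on the fiber as $t_c^{\pm2}$. So the image of $\mathcal T$ contains $t_c^4$ for every slope $c$. The quotient of $PSL_2(\Z)$ by these elements is the $(2,3,4)$ triangle group, which is finite.
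\end{proof}

\subsection{Finiteness of the action}

We pass from irreducible manifolds to all closed manifolds. The first paragraph of the next proof is the known argument behind the connected sum formula for skein spaces \cite{Pr2, GJS}.

\begin{lem}\label{lem:sum}
Let $G$ be any connected reductive group. Let $M$ be the connected sum of closed oriented irreducible manifolds $M_1,\dots,M_r$ and of some copies of $S^1\times S^2$. If every $\Mod(M_i)$ acts on $K_G(M_i)$ with finite image, then $\Mod(M)$ acts on $K_G(M)$ with finite image.
\end{lem}

\begin{proof}
Every skein is a sum of graphs $L$ that cross a given sphere in one strand, with a simple color $V_\lambda$. A meridian of this strand slides over the sphere to a trivial circle. By (b) we get $\chi_U(x_\lambda)L=\chi_U(x_0)L$ for all $U$. If $\lambda\neq0$ then $x_\lambda\notin Wx_0$, so $L=0$. If $\lambda=0$ the strand can be erased.

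Write $M$ as a punctured 3-sphere, to which the punctured manifolds $M_i^\circ$ and some copies of $S^2\times[0,1]$ are attached. We can remove skeins from all the attaching spheres. A graph in the punctured 3-sphere or in $S^2\times[0,1]$ lies in a ball. So the inclusions of the $M_i^\circ$ induce a surjection
$$
\pi:K_G(M_1)\otimes\dots\otimes K_G(M_r)\longrightarrow K_G(M).
$$
The orientation preserving diffeomorphisms of $M_1\sqcup\dots\sqcup M_r$ act on the left side through a group $\mathcal F$, which is finite by hypothesis. The classes $f\in\Mod(M)$ such that $f_*\pi=\pi\phi$ for some $\phi\in\mathcal F$ form a subgroup, which acts on $K_G(M)$ with finite image. We show that it is all of $\Mod(M)$.

By \cite{Mc}, $\Mod(M)$ is generated by four kinds of maps: those that preserve the summands, interchanges of diffeomorphic summands, spins of the summands $S^1\times S^2$, and slides. Maps of the first three kinds permute the $M_i^\circ$, so they lie in the subgroup. A slide drags one of the $M_i^\circ$, or one end of a handle $S^2\times[0,1]$, along an arc. On $\bigcup_j M_j^\circ$ it is the identity outside a thin neighborhood of the arc. By general position a graph in $\bigcup_j M_j^\circ$ can be isotoped off this neighborhood. Hence $f_*\pi=\pi$ for a slide $f$.
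\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $G$ be $GL_N$, $SO_N$ or $Sp_{2N}$. By Lemma~\ref{lem:sum} we may assume that $M$ is irreducible. By Theorem~\ref{theorem:twist} the squares of the twists along tori act trivially on $K_G(M)$, and by Theorem~\ref{theorem:squares} they generate a subgroup of finite index. The statement for $K(M)$ is the case $G=Sp_2$, since $K(M)$ embeds equivariantly in $K(M)\otimes\kk$.
\end{proof}

\subsection{Other groups and other coefficients}

For the remaining groups we get finiteness under some hypotheses on the manifold.

\begin{cor}
Let $M$ be a closed connected oriented 3-manifold. The action of $\Mod(M)$ on $K_G(M)$ has finite image in each of the following cases:
\begin{enumerate}
\item $G$ is arbitrary and $M=T^3$, where the action factors through $SL_3(\Z_e)$;
\item $G$ is arbitrary, and every irreducible summand of $M$ is non-Haken or has no Seifert piece in its torus decomposition;
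\item $G=SL_N$ and $M$ is a rational homology sphere.
\end{enumerate}
\end{cor}

\begin{proof}
Case (1) follows from Theorem~\ref{theorem:twist} and Mennicke's theorem. In the other cases, by Lemma~\ref{lem:sum} and Theorem~\ref{theorem:Johannson}, it suffices to show that $\mathcal D$ acts with finite image when $M$ is irreducible. In case (2), $\mathcal D$ is generated by finitely many commuting twists, and each acts with finite order. In case (3) every torus separates, so $\mathcal D$ acts trivially.
\end{proof}

\begin{rem}
The exponent $2$ is optimal for the Kauffman bracket. By \cite{Ca, Gi}, the skeins of the straight curves in $T^3$ are seven independent elements of $K(T^3)$, indexed by the non-zero classes in $H_1(T^3;\Z_2)$. An elementary matrix permutes them non-trivially.
\end{rem}

\begin{rem}
Theorem~\ref{theorem:main} is false over the ring $\Z[A^{\pm1}]$. At $A=-1$ the skein of a knot determines its trace function on the $SL_2(\mathbb{C})$-representations of the fundamental group \cite{Bu}. The straight curves in $T^3$ with directions $(1,n,0)$, $n\in\Z$, have distinct trace functions and lie in one orbit of $\Mod(T^3)$.
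\end{rem}

For a general group the twists can have order greater than $2$, and then Theorem~\ref{theorem:squares} does not apply. We leave this case of Question~\ref{quest:main} open.

\begin{quest}
Does $\Mod(M)$ act on $K_G(M)$ with finite image for every connected reductive group $G$ and every closed oriented 3-manifold $M$?
\end{quest}

\end{document}
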